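\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Sol}{\mathcal{S}ol}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Op}{\mathcal{O}p}
\newcommand{\gr}{\mathrm{gr}}
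\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dd}[1]{\partial^{\langle #1\rangle}}

\begin{document}

\title[Parabolic Frobenius descent]{Parabolic Frobenius descent \\ without local normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi showed that parabolic bundles on the $N$-th Frobenius twist of a pointed curve are equivalent to parabolic $\cD$-modules of level $N-1$ with vanishing $p^N$-curvature. We give a short proof, valid for all $N$ and over any base in characteristic $p$. It consists of applying explicit projectors to one chain of subsheaves. It needs no local classification of flat bundles, no formal gluing, and no earlier form of Cartier descent. We also revisit the resulting correspondence between maximally Frobenius-destabilized bundles and dormant opers. For $N=1$ we remove its conditions on the degree and the weights. For $N>1$ we prove a corrected version and show by an example that a correction is needed.
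\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sX := (X, \{\sigma_i\}_{i=1}^r)$ be an $r$-pointed smooth curve over a scheme $S$ of characteristic $p>0$. A \emph{parabolic bundle} on $\sX$, in the sense of Mehta and Seshadri \cite{MeSe}, is a vector bundle together with a weighted flag at each $\sigma_i$. When there are no marked points, Cartier's theorem (cf.\ \cite[Theorem 5.1]{Kat}) identifies vector bundles on the Frobenius twist $X^{(1)}$ with flat bundles on $X$ whose $p$-curvature is zero. For the $N$-th twist $X^{(N)}$, connections are replaced by actions of the differential operators of level $N-1$ (cf.\ \cite[Corollary 3.2.4]{LeQu}).

Y.~Wakabayashi \cite{Wak1} extended these results to parabolic bundles. Fix a collection $\vec a$ of integers
\begin{equation}\label{weights}
0 \le a_i^{[1]} \le \cdots \le a_i^{[m_i]} < p^N \qquad (i = 1, \dots, r).
\end{equation}
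A parabolic bundle $\cE$ on $\sX^{(N)}$ with weights $\vec a/p^N$ has a \emph{parabolic Frobenius pull-back} $\cE^F$ (cf.\ \S\,\ref{SSpull}), which is a \emph{parabolic $p^N$-flat bundle} on $\sX$ with weights $\vec a$ (cf.\ Definition \ref{Dflat}). Our purpose is to give a simpler proof of his descent theorem \cite[Theorem 4.5]{Wak1}, which reads as follows.

\begin{intthm}[cf.\ Theorem \ref{Tmain}]\label{TA}
The functor $\cE \mapsto \cE^F$ is an equivalence
\[
\Bun_{\sX^{(N)}, \vec a/p^N} \xrightarrow{\ \sim\ } \cD^{(N-1)}\text{-}\Bun^{\psi=0}_{\sX, \vec a}
\]
from parabolic bundles on $\sX^{(N)}$ with weights $\vec a/p^N$ to parabolic $p^N$-flat bundles on $\sX$ with weights $\vec a$. It commutes with base change in $S$.
\end{intthm}

The original proof passes to the formal disc around a marked point. There it invokes a classification theorem \cite[Proposition-Definition 4.4.1]{Wak2}, which splits a $p^N$-flat bundle into line bundles when the base is local. The equivalence is checked on these models and then glued to the non-logarithmic descent theorem of \cite{LeQu}. We know of no other proof for $N>1$.

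For $N=1$, logarithmic descent has also been treated with parahoric structures \cite{LiSu} and with de Rham stacks and root stacks \cite{Bar}. The work closest to ours is that of S.~Shen \cite[Proposition 5.7 and \S\,6]{She}, who allows more general weights. Shen uses Lagrange interpolation to show that each object is locally isomorphic to a model, deduces the equivalence, and then describes it by the horizontal sections of a filtration. Descent theorems of a different form, in terms of indexed algebras, are given in \cite{Lor} and \cite{Ohk}.

The proof below never puts a flat bundle into a normal form. Let $\cV$ be a parabolic $p^N$-flat bundle, and let $t$ be a coordinate at a marked point. Refine the chain
\[
\cV \supseteq t\cV \supseteq \cdots \supseteq t^{p^N}\cV
\]
by inserting the flag, of length $m$, in every step. Taking horizontal sections is the same as applying a projector. This projector leaves $m$ of the $mp^N$ subquotients unchanged and kills the others, so it turns the chain into a parabolic bundle $\cE$. The identity expressing $1$ as a sum of such projectors then says that $\cV = \cE^F$. When $t$ is a unit, the same lines prove the theorem of Cartier and its higher-level version for vector bundles on curves.

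Several ingredients are not new. A projector onto horizontal sections is the main tool in Katz's proof of Cartier's theorem. For $N=1$, our projectors are the Lagrange interpolation polynomials in $t\partial_t$ (compare \cite{She}). Filtering horizontal sections by their order of vanishing is done in \cite{Wak1}, \cite{Bar} and \cite{She}. The simplification comes from two observations. First, the projectors yield the equivalence directly, with no intermediate classification. Second, the identities they satisfy need only be checked on the monomials $t^n$ (cf.\ Lemma \ref{Ltest}), so a general $N$ costs no more than $N=1$. The only results quoted in the proof are the formulas for differential operators listed in \S\,\ref{SSdiff}.

The last section, which is not needed for Theorem \ref{TA}, concerns its application in \cite{Wak1} to dormant opers, modelled on work of Joshi and Pauly \cite{JoPa}. Let $X$ be proper of genus $g$ over an algebraically closed field, with $\kappa := 2g-2+r > 0$. Let $n \le p$, and suppose that $m_i = n$ and $a_i^{[1]} < \cdots < a_i^{[n]}$ for all $i$. Fix a line bundle $\cL$ on $X^{(N)}$. Write $\cU^F$ for the fibered category of maximally $F^{(N)}$-destabilized stable parabolic bundles with determinant $\cL$, and $\Op$ for that of the corresponding dormant $\mathrm{GL}_n^{(N)}$-opers (cf.\ \S\,\ref{SSdef}). Let $b_i^{[j]} \in \{0, \dots, p-1\}$ be the residue of $a_i^{[j]}$ modulo $p$, and put
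\[
\beta := \sum_{i} \Bigl(\max_j b_i^{[j]} - \min_j b_i^{[j]}\Bigr), \qquad
d := p^{N-1}\deg \cL + \sum_{i,j} \bigl\lfloor a_i^{[j]}/p \bigr\rfloor .
\]

\begin{intthm}[cf.\ Theorem \ref{Toper}]\label{TB}
Parabolic Frobenius pull-back gives an equivalence $\cU^F \xrightarrow{\sim} \Op$ in each of the following cases:
\begin{itemize}
\item[(a)] $N = 1$;
\item[(b)] $\beta < n\kappa/2 < p/n$, and either $n \le 2$ or $n \mid d$.
\end{itemize}
\end{intthm}

This contains the correspondence of \cite[Theorem 6.4]{Wak1} whenever $N=1$ or $n \le 2$. In the remaining cases, that theorem assumes $n \mid \deg\cL$ where we assume $n \mid d$. We do not prove it in that form, because it fails for $(n, N) = (3,2)$ (cf.\ Proposition \ref{Pex}). The finiteness and counting statements of \cite{Wak1} combine the correspondence with results on opers from \cite{Wak2} and \cite{Wak3}, which we do not reprove. The counting formula uses only $(n,N) = (2,1)$, so the example does not affect it.

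\subsection*{Notation and Conventions}
We fix a prime $p$ and an integer $N \ge 1$, and put $q := p^N$. For $c \in \mathbb Z$ and $0 \le s < N$, we write $c_{[s]} \in \mathbb F_p$ for the $s$-th digit in base $p$ of the residue of $c$ in $\{0, \dots, q-1\}$.

Let $S$ be an $\mathbb F_p$-scheme and $X \to S$ a smooth curve with disjoint sections $\sigma_1, \dots, \sigma_r$. Put $D := \sum_i \sigma_i$, and fix weights as in \eqref{weights}. The $N$-th relative Frobenius $F : X \to X^{(N)}$ is a homeomorphism, and we regard $\cO' := \cO_{X^{(N)}}$ as a subsheaf of $\cO := \cO_X$.

A \textbf{chart} is an open set $U \subseteq X$ that meets at most one $\sigma_i$, together with an \'etale map $t : U \to \mathbb A^1_S$ whose zero scheme is $D \cap U$. Charts cover $X$. On a chart, $t$ is not a zero divisor, the marked point of $X^{(N)}$ is cut out by $t^q \in \cO'$, and
\[
\cO = \cO' \oplus t\cO' \oplus \cdots \oplus t^{q-1}\cO' .
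\]
On a chart meeting $\sigma_i$, we drop the index $i$ and write $m$ and $a_j$ for $m_i$ and $a_i^{[j]}$. On a chart disjoint from $D$, the function $t$ is a unit. There we put $m := 1$ and $a_1 := 0$, and both members of a flag mean the whole bundle. With this convention, \S\,\ref{Sdesc} treats all charts at once.

\section{Parabolic bundles and operators of higher level}

This section recalls the two categories in Theorem \ref{TA} and introduces the projectors.

\subsection{Parabolic bundles}
A \textbf{parabolic bundle} on $\sX$ is a vector bundle $\cV$ of constant rank on $X$ with, for each $i$, a chain of $\cO$-submodules
\[
\cV = \cV_i^0 \supseteq \cV_i^1 \supseteq \cdots \supseteq \cV_i^{m_i} = \cV(-\sigma_i)
\]
such that each $\gr_i^j\cV := \cV_i^{j-1}/\cV_i^j$ is a vector bundle on $S$. The $j$-th weight is attached to $\gr_i^j \cV$, and the ranks of these quotients form the \textbf{type}. A morphism is an $\cO$-linear map that respects the chains. The same definition applies to $\sX^{(N)}$. In \cite[\S\,2.1]{Wak1}, the flag is recorded by the quotients $\cV/\cV_i^j$.

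\subsection{Parabolic $p^N$-flat bundles}\label{SSdiff}
Let $\cD = \cD^{(N-1)}$ be the sheaf of differential operators of level $N-1$ on $X/S$ with logarithmic poles along $D$, as defined in \cite{Mon}. We need the following description of it on a chart (cf.\ \cite[Proposition-Definition 3.6, Proposition 3.7, Lemma 3.8 and \S\,3.2]{Ohk}).
\begin{itemize}
\item[(D1)] As a left $\cO$-module, $\cD$ is free on commuting elements $\dd{0} = 1, \dd{1}, \dd{2}, \dots$, and $\dd{h+q} = \dd{h}\dd{q}$ for all $h \ge 0$.
\item[(D2)] The element $\dd{h}$ acts on $\cO[1/t]$ as $\lfloor h/p^{N-1}\rfloor!\, t^h$ times the $h$-th Hasse derivative in $t$. Thus it is $\cO'$-linear, and for $n \in \mathbb Z$ we have
\[
\dd{h}(t^n) = \lambda_h(n)\, t^n, \qquad \lambda_h(n) := \lfloor h/p^{N-1}\rfloor!\,\binom{n}{h} \in \mathbb F_p .
\]
\item[(D3)] The $p^N$-curvature of a $\cD$-module vanishes if and only if $\dd{q}$ acts as zero.
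\end{itemize}
The scalar $\lambda_h(n)$ depends only on $n$ modulo $q$, and it is zero for $h \ge q$. By Lucas' theorem, $\lambda_{p^s}(n) = n_{[s]}$ for $0 \le s < N$.

A section of a $\cD$-module is \textbf{horizontal} if it is killed by $\dd{h}$ for all $h > 0$. For a subsheaf $\cM$ of a $\cD$-module, $\Sol(\cM)$ denotes the sheaf of horizontal sections lying in $\cM$. It is independent of the chart, since these $\dd{h}$ span the annihilator of $1 \in \cO$.

\begin{defi}[cf.\ {\cite[Definitions 3.1--3.3]{Wak1}}]\label{Dflat}
A \textbf{$p^N$-flat bundle} is a vector bundle on $X$ with a $\cD$-action of vanishing $p^N$-curvature. A \textbf{parabolic $p^N$-flat bundle} with weights $\vec a$ is a parabolic bundle $\cV$ with such an action, subject to two conditions:
\begin{itemize}
\item each $\cV_i^j$ is a $\cD$-submodule;
\item $\dd{p^s}$ acts on $\gr_i^j\cV$ as the scalar $(-a_i^{[j]})_{[s]}$, for $0 \le s < N$.
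\end{itemize}
Morphisms are the $\cD$-linear morphisms of parabolic bundles.
\end{defi}

The endomorphisms of $\sigma_i^*\cV$ induced by the $\dd{p^s}$ are the monodromy operators of \cite{Wak1}. They do not depend on the chart.

\subsection{The projectors}
On a chart, define for each $c \in \mathbb Z/q\mathbb Z$ the operator
\begin{equation}\label{proj}
\pi_c := \prod_{s=0}^{N-1}\Bigl(1 - \bigl(\dd{p^s} - (-c)_{[s]}\bigr)^{p-1}\Bigr) \in \cD .
\end{equation}
Suppose that every $\dd{p^s}$ acts on a section as $(-a)_{[s]}$. By Fermat's little theorem, $\pi_c$ fixes this section if $c \equiv a \pmod q$, and kills it otherwise. This applies to the monomial $t^{-a}$. It also applies, with $a = a_j$, to the sections of $\gr^j\cV$ in Definition \ref{Dflat}.

\begin{prop}\label{Pproj}
Let $\cM$ be a $\cD$-module with vanishing $p^N$-curvature on a chart. Then the $\pi_c$ act on $\cM$ as $\cO'$-linear orthogonal idempotents with sum $1$, and $\dd{h}$ acts on $\pi_c\cM$ as $\lambda_h(-c)$. Moreover,
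\begin{equation}\label{sol}
\Sol(t^c\cM) = t^c\pi_c\cM \qquad (c \ge 0).
\end{equation}
\end{prop}

\begin{proof}
Consider the following identities, where $f \in \cO'$:
\begin{equation}\label{ident}
\begin{gathered}
\pi_b\pi_c = \delta_{bc}\pi_c, \qquad \textstyle\sum_c \pi_c = 1, \qquad \pi_c f = f\pi_c, \\
\dd{h}\pi_c = \lambda_h(-c)\pi_c, \qquad \pi_b t^c = t^c\pi_{b+c}.
\end{gathered}
\end{equation}
Each is true when applied to a monomial $t^n$, so each holds on $\cM$ by Lemma \ref{Ltest} below. This gives the first assertion. In particular, $\pi_0\cM$ is horizontal, while $\pi_0$ fixes horizontal sections by \eqref{proj}. Hence $t^c\pi_c v = \pi_0 t^c v$ is horizontal for every $v \in \cM$, and it equals $t^c v$ when $t^c v$ is horizontal. This proves \eqref{sol}.
\end{proof}

It remains to justify testing identities on monomials.

\begin{lemma}\label{Ltest}
An operator $P \in \cD$ that kills $1, t, \dots, t^{q-1}$ acts as zero on every $\cD$-module with vanishing $p^N$-curvature.
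\end{lemma}

\begin{proof}
Write $P = \sum_h f_h\dd{h}$. For $0 \le n < q$ we have $\sum_{h \le n} f_h\lambda_h(n) = 0$, and $\lambda_n(n) = \lfloor n/p^{N-1}\rfloor!$ is nonzero in $\mathbb F_p$. By induction, $f_0 = \cdots = f_{q-1} = 0$. So $P \in \cD\dd{q}$ by (D1), and (D3) concludes the proof.
\end{proof}

\section{Frobenius pull-back and its inverse}\label{Sdesc}

We first define $\cE^F$ and write it as a direct sum of $q$ modules over $\cO'$. We then recognize the same direct sum in any parabolic $p^N$-flat bundle.

\subsection{The parabolic Frobenius pull-back}\label{SSpull}
Let $\cE$ be a parabolic bundle on $\sX^{(N)}$ with weights $\vec a/q$. The sheaf $\cD$ acts on $(F^*\cE)(*D) = \cO(*D) \otimes_{\cO'} \cE$ through the first factor, where $(*D)$ allows arbitrary poles along $D$. On a chart, $\dd{h}$ acts on $t^n\cE$ as $\lambda_h(n)$. In particular, the $p^N$-curvature vanishes.

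For $0 \le j \le m$, put
\begin{equation}\label{pull}
(\cE^F)^j := \sum_{l=1}^m t^{-w(l,j)}F^*\cE^{l-1}, \qquad
w(l,j) := \begin{cases} a_l - 1 & (l \le j), \\ a_l & (l > j). \end{cases}
\end{equation}
These subsheaves of $(F^*\cE)(*D)$ depend only on the ideal $(t)$, and they equal $F^*\cE$ away from $D$. They therefore define a sheaf $\cE^F$ on $X$, given on charts by $(\cE^F)^0$, with a chain of subsheaves at each marked point. This is the \textbf{parabolic Frobenius pull-back}. It is functorial in $\cE$.

Order the pairs $(c,j)$, with $0 \le c < q$ and $0 \le j \le m$, lexicographically. By \eqref{weights}, we have $(a_1, 1) < \cdots < (a_m, m)$. Put
\[
\nu(c,j) := \#\{\, l : (a_l, l) \le (c,j) \,\}.
\]
Thus $l \le \nu(c,j)$ if and only if $w(l,j) < c$.

\begin{prop}\label{Ppull}
The pull-back $\cE^F$ is a parabolic $p^N$-flat bundle with weights $\vec a$. It has the same type as $\cE$, and its formation commutes with base change. On a chart,
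\begin{equation}\label{graded}
(\cE^F)^j = \bigoplus_{c=0}^{q-1} t^{-c}\,\cE^{\nu(c,j)} .
\end{equation}
\end{prop}

\begin{proof}
Locally, choose a basis of $\cE$ adapted to its flag. This gives a decomposition $\cE = \bigoplus_l \cE_l$ into free modules with $\cE^j = \bigoplus_{l \le j} t^q\cE_l \oplus \bigoplus_{l>j}\cE_l$. Since $-1 \le w(1,j) \le \cdots \le w(m,j) \le q-1$, formula \eqref{pull} becomes
\begin{equation}\label{split}
(\cE^F)^j = \bigoplus_{l=1}^m t^{-w(l,j)}F^*\cE_l .
\end{equation}
This module is free over $\cO$ and stable under $\cD$, and $(\cE^F)^m = t\cE^F$. The quotient $\gr^j\cE^F$ is $t^{-a_j}(\cE_j/t^q\cE_j)$, on which $\dd{p^s}$ acts as $(-a_j)_{[s]}$. This proves everything except \eqref{graded}. That formula follows from \eqref{split}, because for $-1 \le w \le q-1$ we have
\[
t^{-w}\cO = \bigoplus_{0 \le c \le w} t^{-c}\cO' \ \oplus \bigoplus_{w < c < q} t^{-c}\cdot t^q\cO' . \qedhere
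\]
\end{proof}

\begin{rem}
In \cite[\S\,4.1]{Wak1}, the underlying bundle of the pull-back is defined as an intersection of kernels, namely $\bigcap_{j=1}^m (t^{-a_j}F^*\cE + t^{-q}F^*\cE^j)$. In an adapted basis this is $\bigoplus_l t^{-a_l}F^*\cE_l$. The flag written out in the proof of \cite[Proposition 4.1]{Wak1} is \eqref{split}. So our functor is the one considered there.
\end{rem}

\subsection{Proof of the descent theorem}
For a parabolic $p^N$-flat bundle $\cV$ with weights $\vec a$, define $\cO'$-modules
\[
\cV^\nabla := \Sol(\cV), \qquad (\cV^\nabla)_i^j := \Sol\bigl(\cV_i^j(-a_i^{[j]}\sigma_i)\bigr) \quad (1 \le j \le m_i).
\]
They are globally defined and functorial in $\cV$.

\begin{thm}[cf.\ Theorem \ref{TA}]\label{Tmain}
The collection $\cV^\nabla$ is a parabolic bundle on $\sX^{(N)}$, to which we give the weights $\vec a/q$. The functors $\cE \mapsto \cE^F$ and $\cV \mapsto \cV^\nabla$ are quasi-inverse to each other and commute with base change.
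\end{thm}

\begin{proof}
Put $\cE := \cV^\nabla$ and $\cE^0 := \cE$, and work on a chart. By Proposition \ref{Pproj}, $\cE = \pi_0\cV$ is a direct summand of the finite locally free $\cO'$-module $\cV$. Hence it is a vector bundle.

Since $t^c\cV^m = t^{c+1}\cV^0$, the sheaves $\Sol(t^c\cV^j)$ form a decreasing chain in the lexicographic order. It runs from $\cE$ to $\Sol(t^q\cV) = t^q\cE$. By \eqref{sol}, and because $\pi_c$ is idempotent, its subquotients are
\[
\frac{\Sol(t^c\cV^{j-1})}{\Sol(t^c\cV^j)} \cong \frac{\pi_c\cV^{j-1}}{\pi_c\cV^j} \cong \pi_c\,\gr^j\cV =
\begin{cases} \gr^j\cV & (c = a_j), \\ 0 & (c \ne a_j). \end{cases}
\]
So the chain can drop only at $(a_1,1), \dots, (a_m,m)$, where its values are $\cE^1, \dots, \cE^m$. It follows that
\[
\Sol(t^c\cV^j) = \cE^{\nu(c,j)}, \qquad \cE^{j-1}/\cE^j \cong \gr^j\cV, \qquad \cE^m = t^q\cE .
\]
The last two relations say that the $\cE^j$ form a flag. The first, together with Proposition \ref{Pproj}, gives
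\begin{equation}\label{back}
\cV^j = \bigoplus_{c=0}^{q-1}\pi_c\cV^j = \bigoplus_{c=0}^{q-1} t^{-c}\,\cE^{\nu(c,j)} \qquad \text{inside } \cV[1/t].
\end{equation}
Compare \eqref{back} with \eqref{graded}. The natural map $(F^*\cE)(*D) \to \cV(*D)$ carries $(\cE^F)^j$ isomorphically onto $\cV^j$, summand by summand. The isomorphism is $\cD$-linear, because $\dd{h}$ acts on the $c$-th summand of either side as $\lambda_h(-c)$. Hence $\cE$ is a parabolic bundle of the same rank as $\cV$, and $(\cV^\nabla)^F \cong \cV$ naturally.

Conversely, start with a parabolic bundle $\cE$ and put $\cV := \cE^F$. Then $\pi_c$ is the projection onto the $c$-th summand of \eqref{graded}, so $\Sol(t^c\cV^j) = \cE^{\nu(c,j)}$ by \eqref{sol}. As $\nu(0,0) = 0$ and $\nu(a_j,j) = j$, we get $(\cE^F)^\nabla = \cE$. Finally, $(-)^F$ commutes with base change by Proposition \ref{Ppull}, and therefore so does its quasi-inverse.
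\end{proof}

\section{Frobenius-destabilized bundles and dormant opers}

This section proves Theorem \ref{TB} and gives the example announced in the Introduction. From now on, $X$ is proper and connected of genus $g$ over an algebraically closed field $k$. We keep the assumptions and the notation $\kappa$, $n$, $\cL$, $b_i^{[j]}$, $\beta$, $d$ that precede Theorem \ref{TB}. Bundles are taken in families over arbitrary $k$-schemes, and degrees and stability refer to geometric fibers. We write $\Omega$ for the sheaf of logarithmic $1$-forms, which has degree $\kappa$.

\subsection{The two moduli problems}\label{SSdef}
Let $\cV$ be a $p^N$-flat bundle of rank $n$, and let $\nabla_0 : \cV \to \Omega\otimes\cV$ be the logarithmic connection given by $\dd{1}$. Consider a filtration $\cV = \Fil^0 \supset \cdots \supset \Fil^n = 0$ whose quotients $\cQ_j := \Fil^j/\Fil^{j+1}$ are line bundles.

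\begin{defi}
The filtration is \textbf{destabilizing} if $\deg\cQ_j - \deg\cQ_{j-1} = \kappa$ for $0<j<n$. It makes $\cV$ a \textbf{dormant $\mathrm{GL}_n^{(N)}$-oper} if, for $0<j<n$, we have $\nabla_0(\Fil^j) \subseteq \Omega\otimes\Fil^{j-1}$ and the induced map $\varphi_j : \cQ_j \to \Omega\otimes\cQ_{j-1}$ is an isomorphism.
\end{defi}

Since $n \le p$, the operators of order less than $n$ have the basis $(\dd{1})^h$, $0 \le h < n$. So this notion of oper agrees with \cite[Definition 5.1]{Wak1}. The filtration of an oper is destabilizing. A destabilizing filtration is unique, because a line bundle of negative degree on all fibers has no nonzero section.

We say that $\cV$ has \textbf{exponent} $\vec a$ if $\pi_{a_j}(\cV/t\cV)$ has rank one for every $j$, at every marked point. In that case $\cV$ has exactly one structure of parabolic $p^N$-flat bundle with weights $\vec a$, namely
\[
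\cV^j = t\cV + \sum_{l>j}\pi_{a_l}\cV .
\]
Indeed, this chain satisfies Definition \ref{Dflat} by \eqref{ident}. It is the only choice, since $\pi_{a_l}$ must act on $\gr^j\cV$ as $\delta_{lj}$. By Theorem \ref{Tmain} and \eqref{split}, having exponent $\vec a$ amounts to being locally isomorphic to $\bigoplus_j t^{-a_j}\cO$. So the definition agrees with \cite[\S\,3.4]{Wak1}.

Let $\cE$ be a parabolic bundle on $\sX^{(N)}$ with weights $\vec a/q$. Formula \eqref{split} gives
\begin{equation}\label{det}
\det\cE^F = (F^*\det\cE)\Bigl(\sum_{i,j} a_i^{[j]}\,\mathrm{rk}(\gr_i^j\cE)\,\sigma_i\Bigr)
\end{equation}
as $\cD$-modules. Thus the parabolic degree of $\cE$ is $\deg(\cE^F)/q$. The bundle $\cE$ is \textbf{stable} if every subbundle $0 \ne \cH \ne \cE$, with the flags $\cH\cap\cE_i^j$, has smaller parabolic slope. It is \textbf{maximally $F^{(N)}$-destabilized} if $\cE^F$ has a destabilizing filtration.

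The category $\cU^F$ classifies the bundles $\cE$ of type $(1,\dots,1)$ that have both properties, together with an isomorphism $\det\cE \cong \cL$. The category $\Op$ classifies dormant $\mathrm{GL}_n^{(N)}$-opers $\cV$ of exponent $\vec a$, together with a $\cD$-linear isomorphism $\det\cV \cong (F^*\cL)(\sum_{i,j}a_i^{[j]}\sigma_i)$.

\subsection{The correspondence}

\begin{thm}[cf.\ Theorem \ref{TB}]\label{Toper}
Under condition (a) or (b) of Theorem \ref{TB}, the functor $\cE \mapsto \cE^F$ induces an equivalence $\cU^F \xrightarrow{\sim} \Op$ of fibered categories.
\end{thm}

\begin{proof}
By Theorem \ref{Tmain} and \S\,\ref{SSdef}, parabolic bundles $\cE$ of type $(1,\dots,1)$ correspond to $p^N$-flat bundles $\cV = \cE^F$ of exponent $\vec a$. The isomorphisms of determinants correspond as well, by \eqref{det} and Theorem \ref{Tmain} with zero weights.

Next we translate stability, working on a geometric fiber. A subbundle $\cH \subseteq \cE$ gives a $\cD$-stable subbundle $\cH^F \subseteq \cV$, as one sees from \eqref{split} in a basis adapted to both $\cH$ and the flag. Conversely, let $\cW \subseteq \cV$ be a $\cD$-stable subbundle. With the flags $\cW\cap\cV_i^j$, it satisfies Definition \ref{Dflat}. It is therefore the pull-back of the subbundle $\cW^\nabla = \cW\cap\cE$, whose flags are $\cW\cap\cE_i^j$. Hence $\cE$ is stable if and only if the ordinary slopes satisfy $\mu(\cW) < \mu(\cV)$ for all $\cD$-stable subbundles $0 \ne \cW \ne \cV$.

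Suppose that $\cV$ is an oper, and let $\cW$ be such a subbundle, of rank $h$. Write $\cW_j \subseteq \cQ_j$ for the image of $\cW\cap\Fil^j$. The map $\varphi_j$ embeds $\cW_j$ in $\Omega\otimes\cW_{j-1}$, so the nonzero $\cW_j$ are those with $j<h$. Thus $\deg\cW \le \sum_{j<h}\deg\cQ_j < h\mu(\cV)$, and $\cE$ belongs to $\cU^F$.

Suppose now that $\cE$ belongs to $\cU^F$. The $\cO$-linear map $\Fil^j \to \Omega\otimes(\cV/\Fil^{j-1})$ induced by $\nabla_0$ is zero, since each graded piece of its source has larger degree than each graded piece of its target. So $\varphi_j$ is defined. It is a map between line bundles of equal degree, and it is an isomorphism unless it vanishes on some geometric fiber. On such a fiber, $\Fil^j$ would be preserved by $\nabla_0$. If $N=1$, it would then be $\cD$-stable, which contradicts stability because $\mu(\Fil^j) > \mu(\cV)$. Under condition (b), Lemma \ref{Lres} below gives the contradiction. Hence $\cV$ is an oper.
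\end{proof}

The last step rests on the residue formula, by which a bundle $\cW$ with a logarithmic connection satisfies $\deg\cW = -\sum_i \operatorname{tr}\operatorname{Res}_{\sigma_i}$ in the ground field.

\begin{lemma}\label{Lres}
Assume condition (b). Let $\cE$ be a geometric point of $\cU^F$, and let $0<j<n$. Then $\nabla_0$ does not preserve the subbundle $\Fil^j$ of $\cV = \cE^F$.
\end{lemma}

\begin{proof}
Suppose that it does, and put $h := n-j$. The residue of $\nabla_0$ at $\sigma_i$ has eigenvalues $-b_i^{[l]}$. Let $I_i$ be a set of $h$ indices giving its eigenvalues on $\Fil^j$. By the residue formula, $p$ divides
\[
u := \deg\Fil^j - \sum_i\sum_{l\in I_i} b_i^{[l]} .
\]
By \eqref{det}, we also have $\deg\cV - \sum_{i,l}b_i^{[l]} = pd$. Since $\mu(\Fil^j) - \mu(\cV) = j\kappa/2$, we obtain
\[
\Delta := nu - hpd = hj\cdot\frac{n\kappa}{2} - \sum_i \sum_{l\in I_i,\ l'\notin I_i}\bigl(b_i^{[l]} - b_i^{[l']}\bigr).
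\]
The double sum has absolute value at most $hj\beta < hjn\kappa/2$. Hence
\[
0 < \Delta < hjn\kappa \le n^3\kappa/4 < np/2 .
\]
But $\Delta$ is divisible by $p$, and by $np$ if $n \mid d$. Either alternative in (b) gives a contradiction.
\end{proof}

\subsection{An example of rank three}
The hypotheses of \cite[Theorem 6.4]{Wak1} are that $b_i^{[j]}$ and $\lfloor a_i^{[j]}/p\rfloor$ are nondecreasing in $j$, and that
\begin{equation}\label{hyp}
n \mid \deg\cL, \qquad \textstyle\sum_j a_i^{[j]} < p^N \ \text{ for all } i, \qquad \beta < n\kappa/2 < p/n .
\end{equation}
The reduction to $N=1$ in the proof of \cite[Lemma 6.3]{Wak1} replaces $\cE$ by a bundle of degree $d$ on $X^{(1)}$, and $n$ need not divide $d$. The following example shows that this matters.

\begin{prop}\label{Pex}
Let $p=23$, $N=2$, $n=3$ and $(g,r) = (1,5)$, and take the weights
\[
(0,2,164),\quad (0,1,162),\quad (0,1,162),\quad (0,1,162),\quad (0,1,139).
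\]
For suitable $\sX$ and $\cL$, the hypotheses just listed hold and $\Op$ is empty, but $\cU^F$ is not.
\end{prop}

\begin{proof}
Modulo $23$, the weights are $(0,2,3)$ at $\sigma_1$ and $(0,1,1)$ at the other points. So $\beta = 7 < 15/2 < 23/3$, and all the hypotheses hold once $\deg\cL = 3$. The residue of an oper has a cyclic vector, given by the fiber of $\Fil^{n-1}$. Here the residue at $\sigma_2$ would be diagonalizable by Proposition \ref{Pproj}, with eigenvalues $0,-1,-1$. Hence $\Op$ is empty.

\emph{The curve.} Let $X$ be an elliptic curve, and let $\cG$ be a stable bundle of rank $2$ and degree $3$ on $X^{(2)}$ (cf.\ \cite{Ati}). Frobenius pull-back preserves semistability on elliptic curves: the canonical bundle is trivial, so a maximal destabilizing subbundle would be horizontal and would descend. Thus $F^*\cG$ is semistable of degree $1587$. By Riemann--Roch it contains a line bundle $\cM$ of degree $793$, which is a subbundle by semistability. As $23 \nmid 793$, the canonical connection does not preserve $\cM$. The induced map $\cM \to \Omega_{X/k}\otimes(F^*\cG/\cM)$ is therefore nonzero, and it has exactly one zero. Call this point $\sigma_1$, and choose four further points $\sigma_2, \dots, \sigma_5$. Put
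\begin{gather*}
B := 2\sigma_1 + \sigma_2 + \cdots + \sigma_5, \qquad C := 7(\sigma_1 + \cdots + \sigma_4) + 6\sigma_5, \\
A := 23C + B + \sigma_1 .
\end{gather*}
These divisors have degrees $6$, $34$ and $789$. The weights at $\sigma_i$ are $(0, B_i, A_i)$, where $B_i$ and $A_i$ are the coefficients of $\sigma_i$.

\emph{The bundle.} Let $\cG_1$ be the pull-back of $\cG$ to $X^{(1)}$. The space $H^1(\cG^\vee)$ has dimension $3$. The bundle $\cG_1^\vee(C^{(1)})$ is semistable of degree $-1$, so its $H^1$ has dimension $1$. Choose $\xi \ne 0$ in the kernel of $H^1(\cG^\vee) \to H^1(\cG_1^\vee(C^{(1)}))$, and let
\[
0 \to \cO' \to \cE \to \cG \to 0
\]
be the corresponding extension. Put $\cL := \det\cE$, which has degree $3$. At each marked point, take the flag formed by the fiber of $\cO'$ and the preimage of the fiber of $\cM$. By \eqref{split}, there is an exact sequence
\[
0 \to \cO(A) \to \cE^F \to \cG^F \to 0,
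\]
where $\cG$ carries the weights $(0,B_i)/q$.

Near $\sigma_i$, the subbundle $\cM$ is generated by $e_2 + fe_1$ for an adapted basis $e_1, e_2$ of $\cG$, with $f(\sigma_i) = 0$. At $\sigma_1$, the differential $df$ vanishes too. So $t^{B_i}$ divides $f$. As $\cG^F$ has the local basis $e_1, t^{-B_i}e_2$, it is an extension of $F^*\cG/\cM$ by $\cM(B)$. These line bundles have degrees $794$ and $799$.

By the choice of $\xi$, the inclusion $\cO \to \cO(23C)$ extends to a map $F^*\cE \to \cO(23C)$. Its meromorphic extension sends $\cE^F \subseteq (F^*\cE)(B) + \cO(A)$ into $\cO(A)$, and it is the identity on $\cO(A)$. Therefore $\cE^F \cong \cG^F\oplus\cO(A)$ as vector bundles. The filtration $\cM(B) \subset \cG^F \subset \cE^F$ has graded degrees $799$, $794$, $789$. Since $\kappa = 5$, it is destabilizing.

\emph{Stability.} Let $0 \ne \cW \ne \cE^F$ be a $\cD$-stable subbundle with $\mu(\cW) \ge \mu(\cE^F) = 794$. One of $\cW$ and $\cE^F/\cW$ is a line bundle. By the residue formula, its degree is congruent modulo $23$ to one of $0, \dots, 7$.

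If $\cW$ has rank one, its degree lies in $[794, 799]$. These integers reduce to $12, \dots, 17$, which is impossible. If $\cW$ has rank two, the degree of $\cE^F/\cW$ lies in $[789, 794]$. These integers reduce to $7, \dots, 12$, so the degree is $789$. The summand $\cG^F$ then maps to zero in $\cE^F/\cW$, and $\cO(A)$ maps isomorphically onto it. Thus $\cO(A) \to \cE^F$ has a $\cD$-linear retraction. Taking horizontal sections splits $\cO' \to \cE$, contrary to $\xi \ne 0$. By the stability criterion in the proof of Theorem \ref{Toper}, which used neither (a) nor (b), the bundle $\cE$ is stable. So it belongs to $\cU^F$.
\end{proof}

\end{document}
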